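# A short proof that Schur-concave autoencoders find principal components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhadane, Wagner and Acharya showed that a noisy linear autoencoder with a Schur-concave constraint on its latent variances is optimized by encoding along eigenvectors of the covariance matrix. We give a short proof using two moves: rotate two columns of the encoder, or turn one column. The proof uses no eigenvalue inequality, no analysis of equality cases and no tie-breaking. It also shows that the hypothesis of distinct eigenvalues is unnecessary. The original assertion about *all* optimal encoders tacitly assumes that unused rate can be spent. We make this assumption explicit, show by example that it cannot be dropped, and describe all optimal encoders without it.

## 1. The problem and the result

Let $K$ be a positive definite $d\times d$ covariance matrix, as in [1], and let $\sigma^2>0$ be the noise variance. An *encoder* is a real $d\times k$ matrix $W$ with columns $w_1,\dots,w_k$. Its latent variances, and its distortion under the best linear decoder, are

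$$
y(W)=(w_j^\top Kw_j)_{j=1}^k,\qquad
D(W)=\operatorname{tr}K-\operatorname{tr}\!\big(KW(W^\top KW+\sigma^2I)^{-1}W^\top K\big).
$$

Write $y'\succeq y$ if $y'$ and $y$ have the same sum and, for every $m$, the sum of the $m$ largest entries of $y'$ is at least that of $y$. A function $\rho:\mathbb R_{\ge0}^k\to\mathbb R$ is *Schur-concave* if $y'\succeq y$ implies $\rho(y')\le\rho(y)$. It is *strictly* Schur-concave if this inequality is strict whenever $y'$ is not a permutation of $y$.

The *rate* of $W$ is $r(W)=\rho(y(W))$, and the problem is

$$
\text{minimize } D(W)\quad\text{subject to}\quad r(W)\le R. \tag{P}
$$

### The known result

Theorem 1 of Bhadane, Wagner and Acharya [1] takes $k=d$ and makes two assertions.

- **(I)** If $\rho$ is Schur-concave, then the set of encoders whose nonzero columns are eigenvectors of $K$ is optimal for (P).
- **(II)** If $\rho$ is strictly Schur-concave and $K$ has distinct eigenvalues, then this set contains every optimal solution.

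The only proof I know is the original one, which Section 4 compares with ours.

Assertion (II) needs a qualification. Its proof in [1] treats an encoder as non-optimal if its rate can be lowered at the same distortion. This is valid if ties in distortion are broken by rate. It is also valid if unused rate can be spent:

$$
\text{whenever } \rho(y)<R,\ \text{ there is } t>1 \text{ with } \rho(ty)\le R. \tag{S}
$$

Condition (S) holds for every continuous $\rho$. It also holds for every concave $\rho$, since $t\mapsto\rho(ty)$ is then continuous on $(0,\infty)$. Hence it holds in every application in [1]. With neither qualification, (II) is false (Section 3). We prove it under each of them.

### What is new

Call an encoder *principal* if its nonzero columns are pairwise orthogonal eigenvectors of $K$.

**Theorem.** *Let $K$ be positive definite, possibly with repeated eigenvalues. Let $k\geq1$, and let $\rho$ be Schur-concave.*

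**(a)** *For every encoder $W_0$ there is a principal encoder $W$ with $D(W)\le D(W_0)$ and $r(W)\le r(W_0)$. Thus restricting (P) to principal encoders changes neither its infimum nor whether the infimum is attained.*

**(b)** *If $\rho$ is strictly Schur-concave, then an optimal solution of (P) is principal unless another optimal solution has strictly smaller rate.*

**(c)** *If $\rho$ is strictly Schur-concave and satisfies (S), then every optimal solution of (P) is principal.*

Part (a) gives (I). Parts (b) and (c) give the two valid forms of (II), without the hypothesis of distinct eigenvalues. Parts (a) and (b) assume no regularity of $\rho$.

The main contribution is the proof. Each of its two moves has a precedent. The first is Jacobi's plane rotation, used in transform coding by Goyal, Zhuang and Vetterli [2]. The second, varying a single vector on a sphere, is how Benedetto and Fickus [3] study minimizers of the frame potential; see also [4, 5]. The new observation is that these two moves alone force the columns to be eigenvectors of $K$.

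## 2. The proof

Put $A=\sigma^{-1}K^{1/2}W$, with columns $a_1,\dots,a_k$, and regard $D$, $y$ and $r$ as functions of $A$. The matrices $K^{\pm1/2}$ only rescale eigenvectors of $K$, so $W$ is principal if and only if $A$ is.

Let $N=I+AA^\top$. From $NA=A(I+A^\top A)$ we get $A(I+A^\top A)^{-1}A^\top=N^{-1}AA^\top=I-N^{-1}$. Therefore, with $|\cdot|$ the Euclidean norm,

$$
y_j=\sigma^2|a_j|^2,\qquad D=\operatorname{tr}(KN^{-1}). \tag{1}
$$

Along a smooth path of matrices $A$, the derivative of $N^{-1}$ is $-N^{-1}(\dot AA^\top+A\dot A^\top)N^{-1}$. Hence

$$
\dot D=-2\sum_j \dot a_j^\top G\,a_j,\qquad\text{where } G=N^{-1}KN^{-1}\text{ is positive definite.} \tag{2}
$$

**Lemma (two moves).** *If $A$ is not principal, then there is a matrix $A'$, arbitrarily close to $A$, for which one of the following holds.*

**(i)** *$A'=AQ$ with $Q$ orthogonal, $D(A')=D(A)$, $y(A')\succeq y(A)$ and $|y(A')|>|y(A)|$.*

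**(ii)** *$y(A')=y(A)$ and $D(A')<D(A)$.*

*Proof.* **Case 1: two columns $a_i,a_j$ are not orthogonal.** Label them so that $y_i\ge y_j$, and replace them by

$$
a_i\cos\theta+a_j\sin\theta,\qquad -a_i\sin\theta+a_j\cos\theta .
$$

This rotation preserves $AA^\top$, hence $D$. It also preserves $y_i+y_j$. The derivative of $y_i$ at $\theta=0$ is $2\sigma^2a_i^\top a_j\ne0$. So a small $\theta$ of the right sign changes $(y_i,y_j)$ to $(y_i+\delta,\,y_j-\delta)$ with $\delta>0$.

List the old entries of $y$ in nonincreasing order, with $i$ before $j$. No initial sum of this list decreases, so $y(A')\succeq y(A)$. Also $|y|^2$ increases by $2\delta(y_i-y_j)+2\delta^2>0$. This is (i).

**Case 2: the columns are pairwise orthogonal.** Then some nonzero column $a$ is not an eigenvector of $K$. By orthogonality, $Na=(1+|a|^2)a$, so $a$ is an eigenvector of $N$. Since

$$
K=NGN,
$$

it cannot also be an eigenvector of $G$. Hence there is a vector $v\perp a$ with $|v|=|a|$ and $v^\top Ga>0$.

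Replace $a$ by $a\cos\theta+v\sin\theta$. This preserves $y$. By (2), the derivative of $D$ at $\theta=0$ is $-2v^\top Ga<0$. A small $\theta>0$ gives (ii). ∎

**Proof of (a).** Let $A_0$ correspond to $W_0$, and let $C=\{A: y(A)\succeq y(A_0)\}$. This set is closed and contains $A_0$. It is bounded because $\sum_j|a_j|^2$ is constant on it. So the minimizers of $D$ on $C$ form a nonempty compact set. Among them, choose $A$ with $|y(A)|$ largest.

Either move would stay in $C$ and contradict this choice, so $A$ is principal. We have $D(A)\le D(A_0)$ by construction, and $r(A)\le r(A_0)$ by Schur-concavity. ∎

**Proof of (b).** Let $A$ be optimal and not principal. Move (ii) would contradict optimality, so the lemma gives $A'$ as in (i). The vector $y(A')$ is not a permutation of $y(A)$, because their norms differ. Hence $r(A')<r(A)\le R$, while $D(A')=D(A)$. So $A'$ is optimal and has strictly smaller rate. ∎

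**Proof of (c).** Suppose again that $A$ is optimal and not principal, and take $A'$ as in (b). Since $A\ne0$, also $A'\ne0$. By (S), $\sqrt t\,A'$ is feasible for some $t>1$. By (2), $D(sA')$ has negative derivative at every $s>0$. Thus $D(\sqrt t\,A')<D(A')=D(A)$, a contradiction. ∎

This completes the proof of the theorem.

## 3. What happens without (S)

### A counterexample to the unqualified form of (II)

Take $d=k=2$, $\sigma=1$, $K=\operatorname{diag}(9,1)$, $R=25$ and

$$
\rho(y_1,y_2)=y_1y_2+26\cdot\mathbf 1[\,y_1+y_2>10\,].
$$

When $y_1+y_2$ is fixed, the second term is constant and the first is strictly decreasing in $\max(y_1,y_2)$. So $\rho$ is nonnegative and strictly Schur-concave, and all the hypotheses of (II) hold.

If $y_1+y_2\le10$ then $y_1y_2\le25$. Hence an encoder is feasible exactly when $y_1+y_2\le10$, that is, when $\operatorname{tr}N\le12$. Apply Cauchy–Schwarz to $N^{-1/2}K^{1/2}$ and $N^{1/2}$ in the trace inner product. For every feasible encoder this gives

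$$
16=(\operatorname{tr}K^{1/2})^2\le\operatorname{tr}(KN^{-1})\,\operatorname{tr}N\le12\,D,
$$

so $D\ge4/3$. Now take

$$
W=\begin{pmatrix}2/3&2/3\\1&-1\end{pmatrix},\qquad\text{so that}\qquad
A=\begin{pmatrix}2&2\\1&-1\end{pmatrix},\quad N=\begin{pmatrix}9&0\\0&3\end{pmatrix}.
$$

Then $y=(5,5)$ and $D=1+\tfrac13=\tfrac43$. So $W$ is optimal, yet neither of its columns is an eigenvector of $K$.

### All optimal solutions

The encoder in this example is a principal encoder followed by an orthogonal change of the latent variables. Nothing else can occur.

**Proposition.** *For every Schur-concave $\rho$, the optimal solutions of (P) are exactly the feasible encoders of the form $VQ$, where $V$ is a principal optimal solution and $Q$ is orthogonal.*

*Proof.* Such encoders are optimal, because $D(VQ)=D(V)$ by (1). Conversely, let $W$ be optimal. Choose $V$ to maximize $|y(V)|$ over the nonempty compact set

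$$
\{WQ:\ Q\text{ orthogonal},\ y(WQ)\succeq y(W)\}.
$$

Then $V$ is feasible and $D(V)=D(W)$, so $V$ is optimal. Move (i) would contradict the choice of $V$, and move (ii) would contradict its optimality. So $V$ is principal. ∎

### The penalized problem

The variable-rate application in [1, Section 4] minimizes $D+\lambda r$ instead of imposing a constraint. Here (S) is not needed, and the lemma also covers local minimizers.

**Corollary.** *If $\rho$ is strictly Schur-concave and $\lambda>0$, then every local minimizer of $D+\lambda r$ is principal.*

*Proof.* Either move strictly decreases $D+\lambda r$, and the move can be taken arbitrarily small. ∎

## 4. Comparison with the original proof

The proof in [1] has five stages.

1. It diagonalizes $W^\top KW$ and controls the rate by the Schur–Horn theorem.
2. It rewrites the objective as a weighted sum over an orthonormal system. It bounds this sum using rearrangement, summation by parts and Schur–Horn again.
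3. It compares the resulting eigenvalues with those of $K$ by an interlacing theorem.
4. It determines when these inequalities are equalities, assuming that the nonzero latent variances are distinct.
5. It excludes equal variances by a separate perturbation argument, using the distinct eigenvalues of $K$.

One could shorten stages 2 and 3 by quoting von Neumann's trace inequality. That moves their work into a citation and still leaves stages 1, 4 and 5.

Here Case 1 of the lemma and compactness replace stage 1, and the few lines of Case 2 replace stages 2–5. Of majorization we use only the definition, and we never order or compare eigenvalues.

The saving has a simple source. After stage 1, the original proof works only with encoders whose latent variables are uncorrelated. Within that class the objective is flat in some directions when two variances are equal, so ties need separate treatment. But the rate depends only on the variances, so one may leave that class at no cost by turning a single column. The first-order condition for this move makes the column an eigenvector of $G$. Orthogonality makes it an eigenvector of $N$. It is therefore an eigenvector of $K=NGN$, whether or not there are ties.
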